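\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\title{Poincar\'e inequalities in arbitrary planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every planar domain and every $1<p<\infty$ we construct a nested
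family of sets, called shadows, whose measures decide whether the domain
supports a $(q,p)$-Poincar\'e inequality. The resulting conditions are
necessary and sufficient for all $1\le q<\infty$, and one family serves
all $q$ and all measures. They follow from a Wolff inequality which
holds for every planar domain and every positive continuous weight,
with constants depending on $p$ only. In dimensions $n\ge3$ such a
family need not exist; for $p<n$ this happens even under a
quasihyperbolic boundary condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\R^n$ be a domain of finite measure, $1\le q<\infty$, and
$1<p<\infty$. We consider the problem of deciding whether the
$(q,p)$-Poincar\'e inequality
\begin{equation}\label{poincare}
\bigg(\int_G|u-u_G|^q\,dx\bigg)^{1/q}
\le c\bigg(\int_G|\nabla u|^p\,dx\bigg)^{1/p},
\qquad u\in W^{1,p}(G),
\end{equation}
holds with a finite $c$. Here $u_G$ is the mean value of $u$ in $G$.

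Two kinds of answers are available. The criteria of Maz'ya
\cite[Chapter 6]{M} are necessary and sufficient in every domain. They
involve the capacities of all subsets of $G$ and, when $q<p$, a
supremum over all nested sequences of subsets. The chaining method, on
the other hand, joins each Whitney cube to a central cube. It leads to
conditions on the measures of countably many sets, the shadows, where
the shadow of a cube consists of the cubes whose chains pass through
it. For this approach and for conditions stated in terms of the
quasihyperbolic metric, see \cite{H,SS,KOT,JK}. By counting shadows,
Hurri-Syrj\"anen, Marola, and V\"ah\"akangas \cite{HMV} proved
\eqref{poincare} for $q<p$ in $\beta$-quasihyperbolic boundary
condition domains whose boundary has upper Minkowski dimension at most
$\lambda\in[n-1,n)$, provided that
\[
p>\frac{q(n-\lambda b)}{q+b(n-\lambda)},\qquad b=\frac{2\beta}{1+\beta}.
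\]

Such results can be sharp for a class of domains, but they do not
decide the question for a given domain. Explicit characterizations are
known under structural assumptions. Evans and Harris \cite{EH} reduce
generalized ridged domains to trees, and Buckley and Koskela \cite{BK}
show that for $q=np/(n-p)$ the John condition is necessary if $G$ has a
separation property. In a domain with many holes a point is reached
along many parallel routes, whereas a chain follows only one of them.
This leaves open whether a condition on the measures of one nested
family of sets can replace Maz'ya's criteria in general.

We show that it can in the plane, with no assumption on the domain, and
that it cannot in higher dimensions. Let $G\subset\R^2$, and fix a disc
$B_0\subset G$. We construct families $\Sh_k$, $k\in\Z$, each
consisting of disjoint sets and each refining the preceding one, such
that
\begin{equation}\label{intro-wolff}
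\sup_u\bigg(\int_G|u|\,d\mu\bigg)^{p'}
\approx\sum_{k\in\Z}2^k\sum_{S\in\Sh_k}\mu(S)^{p'},
\qquad p'=\frac p{p-1},
\end{equation}
for every measure $\mu$ on $G$. The supremum is over the functions with
$\int_G|\nabla u|^p+\int_{B_0}|u|^p\le1$, and the constants depend on
$p$ only. The gradient may also carry an arbitrary positive continuous
weight; see Theorem~\ref{main}. It follows that, for $q<p$, inequality
\eqref{poincare} holds if and only if
\begin{equation}\label{intro-crit}
\int_G\bigg(\sum_{k\in\Z}2^k\sum_{S\in\Sh_k}|S|^{1/(p-1)}\chi_S(x)
\bigg)^{q(p-1)/(p-q)}dx<\infty.
\end{equation}
The case $q=p$ is characterized by a Carleson condition, and the case
$q>p$ by a bound on each $|S|$ separately; see Theorem~\ref{criteria}
and Corollary~\ref{cor-poincare}. In Theorem~\ref{counter} we give, for
each $n\ge3$ and each $p$, a bounded domain in $\R^n$ for which no
families satisfy \eqref{intro-wolff}.

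For the Sobolev space of the whole of $\R^n$, with dyadic cubes as the
sets, \eqref{intro-wolff} is Wolff's inequality \cite{HW}. The three
corresponding criteria are those of Adams \cite{A}, Kerman and Sawyer
\cite{KS}, and Cascante, Ortega, and Verbitsky \cite{COV}. The results
closest to ours are the reductions of capacity to a tree by Benjamini
and Peres \cite{BP} on an interval, and by Arcozzi, Rochberg, Sawyer,
and Wick \cite{ARSW} for Riesz-type kernels on Ahlfors regular spaces.
They depend on a homogeneous geometry and an explicit kernel. For
arbitrary weights, explicit criteria are classical on intervals
\cite{Mu} and on trees \cite{EHP}. Theorem~\ref{main} says that the
two-dimensional problem reduces to a tree as well.

The proof takes place on planar graphs. Its main step,
Lemma~\ref{cover}, adapts the threefold slicing of Klein, Plotkin, and
Rao \cite{KPR}. We slice along the logarithm of a nonlinear Green
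function instead of a distance function. A set of small perimeter in a
slice must then reach the inner boundary of the slice, and three
disjoint sets which do this in three successive slicings would produce
the graph $K_{3,3}$. Linking mass to the boundary of a planar region is
also the idea behind the decomposition in \cite{CKS}. We then raise a
threshold scale by scale, in the spirit of Kilpel\"ainen and Mal\'y
\cite{KM}, but without any doubling property.

The paper is organized as follows. Section~\ref{sect:notation} fixes
the notation and quotes two known theorems. In
Section~\ref{sect:poincare} we state the main result and derive the
criteria from it. Section~\ref{sect:cover} contains the covering lemma.
We prove the main result for finite planar networks in
Section~\ref{sect:network} and for domains in Section~\ref{sect:proof}.
Section~\ref{sect:sharp} treats higher dimensions, and
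Section~\ref{sect:appls} the Neumann problem.

\section{Notation and preliminaries}\label{sect:notation}

The exponent $1<p<\infty$ is fixed, and $p'$ is its conjugate. We write
$a\lesssim b$ if $a\le cb$ with $c$ depending only on $p$, unless
another dependence is stated, and $a\approx b$ if
$a\lesssim b\lesssim a$. Measures are nonnegative, Borel, and locally
finite. Dyadic squares are half-open; a square $Q$ has side length
$\ell(Q)$ and centre $x_Q$, and $Q^*=\frac98Q$.

Let $G$ be a domain, not necessarily bounded. Let $w>0$ be continuous
in $G$, and let $v\ge0$ be measurable, locally bounded, and not almost
everywhere zero. For locally Lipschitz functions $u$ and measures $\mu$
on $G$, put
\[
\|u\|^p=\int_G\big(|\nabla u|^pw+|u|^pv\big)\,dx,\qquad
\E(\mu)=\sup_{\|u\|\le1}\bigg(\int_G|u|\,d\mu\bigg)^{p'}.
\]

\begin{defn}
A \emph{shadow system} in $G$ is a sequence $\Sh=(\Sh_k)_{k\in\Z}$ of
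countable, possibly empty, families of pairwise disjoint Borel subsets
of $G$, such that each member of $\Sh_{k+1}$ lies in a member of
$\Sh_k$. We write
\[
\E_\Sh(\mu)=\sum_{k\in\Z}2^k\sum_{S\in\Sh_k}\mu(S)^{p'},\qquad
\mathbf W\mu=\sum_{k\in\Z}2^k\sum_{S\in\Sh_k}\mu(S)^{p'-1}\chi_S.
\]
\end{defn}

Inside single squares we use the dyadic form of Wolff's inequality
\cite{HW}; see also \cite[Section 4.5]{AH}. For $p>2$ it is immediate
from Morrey's inequality.

\begin{thm}\label{HW}
For every measure $\mu$ on $\R^2$,
\[
\sup_u\bigg(\int|u|\,d\mu\bigg)^{p'}\approx
\sum_{Q}\big(\ell(Q)^{2-p}\big)^{1-p'}\mu(Q)^{p'},
\]
where $u$ runs over the Lipschitz functions in the unit ball of
$W^{1,p}(\R^2)$, and $Q$ over the dyadic squares with $\ell(Q)\le1$.
\end{thm}

A \emph{metric graph} $\Gamma$ is a finite connected graph whose edges
are intervals of positive finite length. Edges may be subdivided
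freely. A compact connected subset with more than one point is again a
metric graph. Integrals and derivatives are taken with respect to
length. A \emph{weight} on $\Gamma$ is an everywhere defined Borel
function $W$ lying between two positive constants, and
$W(Z)=\int_ZW$. We denote by $d_W$ the path metric with density
$W^{1/p}$. Once such a metric $d$ is specified, $Y^{[r]}$ is the open
$r$-neighbourhood of a set $Y$, and
\[
g^{[r]}(x)=\sup\{g(y):d(x,y)<r\}
\]
for functions $g\ge0$. Thus $\{g^{[r]}>t\}=\{g>t\}^{[r]}$.

The next statement is a special case of \cite[Theorem 2]{JL}, which
builds on \cite{FP}. The sets can be taken closed by doubling the
constant, and the cover is finite by compactness.

\begin{thm}\label{nagata}
There is an absolute constant $D\ge1$ with the following property. If
$W$ is a weight on a planar metric graph $\Gamma$ and $s>0$, then
$(\Gamma,d_W)$ has a finite cover by nonempty closed sets of diameter
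at most $Ds$, such that each closed ball of radius $s$ meets at most
three of them.
\end{thm}

\section{Poincar\'e inequalities}\label{sect:poincare}

We begin with the main result. Its proof occupies
Sections~\ref{sect:cover}--\ref{sect:proof}.

\begin{thm}\label{main}
Let $G\subset\R^2$ be any domain, let $1<p<\infty$, and let $w$ and $v$
be as in Section~\ref{sect:notation}. There is a shadow system $\Sh$ in
$G$ such that
\begin{equation}\label{wolff}
c_p^{-1}\,\E_\Sh(\mu)\le\E(\mu)\le c_p\,\E_\Sh(\mu)
\end{equation}
for every measure $\mu$ on $G$. The constant $c_p$ depends on $p$ only.
\end{thm}

\begin{rem}
Each shadow is either a union of squares from a Whitney-type
decomposition of $G$, or a dyadic subsquare of one of them. The system
depends on $G$, $p$, $w$, and $v$, but not on $\mu$. It is obtained from
auxiliary variational problems on finite graphs and a passage to the
limit; we do not claim that it comes from quasihyperbolic geodesics.
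\end{rem}

Once \eqref{wolff} is available, the criteria follow by standard dyadic
arguments; compare \cite{COV}. For $S\in\Sh_k$ with
$0<\mu(S)<\infty$, let
\[
b_\mu(k,S)=\frac1{\mu(S)}\sum_{j\ge k}2^j
\sum_{S'\in\Sh_j,\ S'\subset S}\mu(S')^{p'}.
\]

\begin{thm}\label{criteria}
Let $\Sh$ be as in Theorem~\ref{main}, let $\mu$ be a finite measure on
$G$, and let $1\le q<\infty$. The least $C\in[0,\infty]$ for which
$\|u\|_{L^q(\mu)}\le C\|u\|$ holds for all locally Lipschitz $u$
satisfies
\[
C^{p'}\approx
\begin{cases}
\|\mathbf W\mu\|_{L^{q(p-1)/(p-q)}(\mu)},&q<p,\\[2pt]
\sup_k\sup_{S\in\Sh_k}b_\mu(k,S),&q=p,\\[2pt]
\sup_k\sup_{S\in\Sh_k}2^k\mu(S)^{p'/q},&q>p,
\end{cases}
\]
with constants depending only on $p$ and $q$.
\end{thm}

\begin{proof}
Denote the right side by $A$. Discard the shadows of measure zero, and
write $a_{k,S}=2^k\mu(S)^{p'}$ and
$\langle\varphi\rangle_S=\mu(S)^{-1}\int_S\varphi\,d\mu$. By duality
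and \eqref{wolff},
\begin{equation}\label{dual}
C^{p'}=\sup_\varphi\E(\varphi\mu)\approx
\sup_\varphi\sum_{k,S}a_{k,S}\langle\varphi\rangle_S^{p'},
\end{equation}
where $\varphi\ge0$ and $\|\varphi\|_{L^{q'}(\mu)}\le1$. Any two
shadows are nested or disjoint. Hence the maximal operator
$M\varphi=\sup_S\langle\varphi\rangle_S\chi_S$ is bounded on $L^s(\mu)$
for $s>1$, with a bound depending only on $s$.

Let $q<p$ and $s=q'/p'>1$, so that $s'=q(p-1)/(p-q)$. The sum in
\eqref{dual} is at most
$\int(M\varphi)^{p'}\mathbf W\mu\,d\mu\lesssim A$. Conversely, for
$\psi\ge0$,
\[
\int\psi\,\mathbf W\mu\,d\mu=\sum_{k,S}a_{k,S}\langle\psi\rangle_S
\le\sum_{k,S}a_{k,S}\big\langle(M\psi)^{1/p'}\big\rangle_S^{p'}
\lesssim C^{p'}\|\psi\|_{L^s(\mu)}.
\]

Let $q\ge p$. Multiples of $\chi_S$ in \eqref{dual} give
$A\lesssim C^{p'}$. For the converse we claim that
\begin{equation}\label{packing}
\sum_{k}\sum_{S\in\Sh_k,\ S\subset E}a_{k,S}\lesssim A\,\mu(E)^{p'/q'}
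\end{equation}
for all Borel sets $E$. If $q=p$, this follows by grouping the terms of
any finite subsum under its maximal pairs $(k,S)$. If $q>p$, the left
side is at most
\[
\sum_k2^k\mu(E)\min\big\{\mu(E),(A2^{-k})^{q/p'}\big\}^{p'-1}.
\]
These terms decay geometrically on both sides of
$2^k=A\mu(E)^{-p'/q}$, since $q(p'-1)/p'=q/p>1$. This proves
\eqref{packing}. As $p'\ge q'$, the sum in \eqref{dual} is at most a
constant times
\[
A\sum_{i\in\Z}\big(2^{iq'}\mu(\{M\varphi>2^i\})\big)^{p'/q'}
\lesssim A\|M\varphi\|_{L^{q'}(\mu)}^{p'}\lesssim A.\qedhere
\]
\end{proof}

\begin{cor}\label{cor-poincare}
Let $G\subset\R^2$ have finite area, let $B_0\subset G$ be a disc, and
let $\Sh$ correspond to $w=1$ and $v=\chi_{B_0}$. Then $G$ supports the
$(q,p)$-Poincar\'e inequality \eqref{poincare} if and only if
\begin{itemize}
\item[(i)] condition \eqref{intro-crit} holds, when $1\le q<p$;
\item[(ii)] the numbers $b_{dx}(k,S)$ are bounded, when $q=p$;
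\item[(iii)] the numbers $2^{kq/p'}|S|$, $S\in\Sh_k$, are bounded, when
$q>p$.
\end{itemize}
\end{cor}

\begin{proof}
In \eqref{poincare} one may replace $u_G$ by $u_{B_0}$. By the
Poincar\'e inequality in $B_0$, truncation, and the density of
$C^\infty(G)\cap W^{1,p}(G)$, inequality \eqref{poincare} is therefore
equivalent to $\|u\|_{L^q(G)}\le C\|u\|$.
\end{proof}

\section{A covering lemma on planar graphs}\label{sect:cover}

The following lemma replaces both the doubling property and the local
Poincar\'e inequality. It enlarges a given weight in such a way that
every function has an approximate majorant which can be spread over a
long distance at a bounded cost.

\begin{lem}\label{cover}
Let $V$ be a weight on a planar metric graph $\Gamma$, and let
$0<\varepsilon<1$. There is a weight $W=\rho^p\ge V$ such that the
following hold for every Lipschitz function $\varphi\ge0$.
\begin{itemize}
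\item[(a)] With $c_0\ge1$ depending only on $p$,
\[
\int\varphi W\le c_0\bigg(\int\varphi V+\int\rho^{p-1}|\varphi'|\bigg).
\]
\item[(b)] There is a bounded Borel function $g\ge0$ such that
\begin{gather*}
\int g^{[10/\varepsilon]}W\le c_\varepsilon\int\varphi W,\\
\int(\varphi-g)_+W\le c_\varepsilon\int\rho^{p-1}|\varphi'|
+\varepsilon\int\varphi W.
\end{gather*}
Here the metric is $d_W$, and $c_\varepsilon$ depends only on $p$ and
$\varepsilon$.
\end{itemize}
\end{lem}

By Young's inequality, (a) with $\varphi=|\psi|^p$ implies
\begin{equation}\label{formbound}
\int|\psi|^pW\lesssim\int|\psi|^pV+\int|\psi'|^p
\end{equation}
for Lipschitz functions $\psi$, with a constant independent of
$\varepsilon$.

\medskip
\noindent\emph{Preparations for the proof of Lemma~\ref{cover}.}
The two lemmas below do not use planarity.

\begin{lem}\label{potential}
Let $V$ be a weight on a metric graph $\Gamma$. Let $\nu\ne0$ be a
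measure which either has a bounded density or is a point mass at a
vertex $o$. There is a continuous function $u>0$, of class $C^1$ on each
closed edge, such that
\begin{equation}\label{weak}
\int|u'|^{p-2}u'\varphi'+\int u^{p-1}\varphi V=\int\varphi\,d\nu
\end{equation}
for all $\varphi\in W^{1,p}(\Gamma)$. If $f=-\log u$ and $\varphi\ge0$,
then
\begin{equation}\label{riccati}
(p-1)\int\varphi|f'|^p+\int\varphi u^{1-p}\,d\nu
\le\int\varphi V+\int|f'|^{p-1}|\varphi'|.
\end{equation}
In the case of a point mass, every nonempty set $\{f<a\}$ is connected
and contains $o$.
\end{lem}

\begin{proof}
The functional $\frac1p\int(|u'|^p+|u|^pV)-\int u\,d\nu$ has a
minimizer $u\ge0$, $u\not\equiv0$, and it satisfies \eqref{weak}. The
test function $(u+t)^{1-p}$, $t>0$, gives
$(p-1)\int|(\log(u+t))'|^p\le V(\Gamma)$. Thus the oscillation of
$\log(u+t)$ stays bounded as $t\to0$, and $u>0$. On each edge
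$|u'|^{p-2}u'$ is Lipschitz. The test function $\varphi u^{1-p}$ gives
\eqref{riccati}. Finally, let $\nu$ be a point mass. If a component $H$
of $\{u>t\}$, $t>0$, did not contain $o$, the test function
$(u-t)\chi_H$ would make the left side of \eqref{weak} positive and the
right side zero.
\end{proof}

We now describe how to \emph{slice $\Gamma$ with width $R$}. Choose a
vertex $o$ and a point mass at $o$, normalized so that $f(o)=0$. Then
$f\ge0$. For $m=0,1,\dots$, a \emph{slice} of index $m$ is a component
$\Delta$ of
\[
\{(m-1)R\le f\le(m+2)R\}
\]
which meets $\{mR\le f\le(m+1)R\}$. Slices of different indices are
regarded as different. Since $f$ is uniformly continuous, there are
finitely many slices, and each is a metric graph. Every point belongs
to at most four of them.

Let $\zeta_m$ be the continuous function which is $1$ on $[mR,(m+1)R]$,
is $0$ outside $[(m-1)R,(m+2)R]$, and is affine on the two remaining
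intervals. The function $\eta_\Delta=\zeta_m(f)\chi_\Delta$ is
Lipschitz on $\Gamma$, with $|\eta_\Delta'|\le|f'|/R$, and the sets
$\{\eta_\Delta=1\}$ cover $\Gamma$. The \emph{gate} of $\Delta$ is
$T_\Delta=\{o\}$ if $m\le1$, in which case $o\in\Delta$. If $m\ge2$, it
is the finite set
\[
T_\Delta=\Delta\cap\overline{O_\Delta},\qquad O_\Delta=\{f<(m-1)R\}.
\]
Notice that $O_\Delta$ is connected and disjoint from $\Delta$.

\begin{lem}
If $\varphi\ge0$ is Lipschitz on $\Delta$ and vanishes on $T_\Delta$,
then
\begin{equation}\label{hardy}
\int_{\{\eta_\Delta=1\}}\varphi V
\le e^{2pR}\int_\Delta|f'|^{p-1}|\varphi'|.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta$ be $1$ to the left of $(m+1)R$ and $\zeta_m$ to the right.
A boundary point of $\Delta$ in $\Gamma$ either lies in $T_\Delta$ or
has $f=(m+2)R$. Hence $\varphi\zeta(f)\chi_\Delta$ is Lipschitz on
$\Gamma$, and it vanishes at $o$. By \eqref{weak} and $\zeta'\le0$,
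\begin{align*}
\int_\Delta u^{p-1}\varphi\zeta(f)V
&=\int_\Delta u^{p-1}|f'|^{p-2}f'
\big(\varphi'\zeta(f)+\varphi\zeta'(f)f'\big)\\
&\le\int_\Delta u^{p-1}|f'|^{p-1}|\varphi'|.
\end{align*}
It remains to note that $u\le e^{-(m-1)R}$ on $\Delta$, and
$u\ge e^{-(m+1)R}$ where $\eta_\Delta=1$.
\end{proof}

Since $f'$ is continuous inside the edges, \eqref{riccati} and
\eqref{hardy} extend by approximation to piecewise Lipschitz functions
with finitely many jumps, none at a vertex. A jump of size $a$ at $x$
contributes $a|f'(x)|^{p-1}$ to the last integral.

A \emph{figure} is a set which is the interior of its closure and whose
boundary is finite and contains no vertex. In a difference of figures
we remove the closure of the second one. The perimeter of a figure $Z$
with respect to a weight $W$ is $\sum_{x\in\partial Z}W(x)^{1/p'}$. It
is additive over the components of $Z$, and subadditive under unions
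and differences.

\begin{proof}[Proof of Lemma~\ref{cover}]
The number $\delta\in(0,1)$ will be chosen at the end of Step 3,
depending only on $p$ and $\varepsilon$. Implicit constants do not
depend on it. Put
\[
R_1=1/\delta,\quad R_2=e^{2pR_1}/\delta,\quad
R_3=e^{2pR_2}/\delta,\quad M=e^{2pR_3}.
\]
Slice $\Delta_0=\Gamma$ with width $R_1$. Slice each resulting graph
$\Delta_1$ with width $R_2$, and each resulting graph $\Delta_2$ with
width $R_3$, always using the restriction of $V$. A slice
$\Delta=\Delta_3$ of the third generation is called a \emph{cell}. It
comes with a chain
$\Delta_0\supset\Delta_1\supset\Delta_2\supset\Delta_3$, with functions
$f_i$ and $\eta_i=\eta_{\Delta_i}$ on $\Delta_{i-1}$, and with gates
$T_i\subset\Delta_i$, $i=1,2,3$. The product $\eta_1\eta_2\eta_3$,
extended by zero outside $\Delta$, is Lipschitz on $\Gamma$. Let
$K_\Delta$ be the set where it equals $1$. The sets $K_\Delta$ cover
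$\Gamma$, and each point lies in at most $64$ cells.

Subdivide $\Gamma$ so that all slices are unions of edges and all poles
and gates consist of vertices. Derivatives are given the value zero at
vertices. Define
\[
V_*=V+\sum|f'|^p.
\]
The sum has one term, extended by zero, for each graph that has been
sliced. At most $21$ of these graphs contain a given point.

\smallskip
\emph{Step 1: a cell does not contain three disjoint heavy figures.}
Fix a cell $\Delta$. In Steps 1 and 2, figures are taken in $\Delta$,
and $P_*$ is their perimeter with respect to $V_*$. Suppose that a
figure $H$ misses $T_i$. The function $\chi_H\prod_{j>i}\eta_j$,
extended by zero to $\Delta_i$, has jumps only at the boundary of $H$
in $\Delta$, and it vanishes on $T_i$. By \eqref{hardy},
\[
V(H\cap K_\Delta)
\le e^{2pR_i}\bigg(P_*(H)+\sum_{j>i}\frac{V_*(H)}{R_j}\bigg)
\le MP_*(H)+2\delta V_*(H).
\]
Call a figure $Z$ \emph{$b$-heavy} if
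\[
V(Z\cap K_\Delta)>bP_*(Z)+2\delta V_*(Z).
\]
By summing over components, we see that an $M$-heavy figure has a
component which meets all three gates.

Suppose that there were three pairwise disjoint $M$-heavy figures, with
such components $H_1,H_2,H_3$. This is impossible if some gate is a
single point. Otherwise the connected sets
$O_i=O_{\Delta_i}\subset\Delta_{i-1}\setminus\Delta_i$ are all defined.
The six sets $O_i$, $H_j$ are pairwise disjoint, and each $H_j$
contains a point $t_{ij}$ of $\overline{O_i}$. Choose a short arc which
starts at $t_{ij}$ and otherwise lies in $O_i$. Join the free ends of
the three arcs inside each $O_i$, and join the three points $t_{ij}$
inside each $H_j$. This exhibits $K_{3,3}$ as a minor of a subdivision
of $\Gamma$, contrary to planarity.

\smallskip
\emph{Step 2: two figures account for all heavy figures.}
If there are $\delta^{-2}M$-heavy figures, the infimum of their
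$V_*$-measures is positive, because a nonempty figure other than
$\Delta$ has perimeter at least $\inf V^{1/p'}$. Choose one, $A_1$,
whose measure is at most twice the infimum. If there are also
$\delta^{-1}M$-heavy figures disjoint from $A_1$, choose $A_2$ among
them in the same way. We call the chosen figures the \emph{nuclei} of
$\Delta$. A nucleus $A$ is \emph{active} for a set $Z\subset\Delta$ if
$V_*(A)\le2V_*(Z)$. We claim that, for every figure $Z$,
\begin{equation}\label{nuclei}
V\Big(Z\cap K_\Delta\setminus\bigcup_{A\text{ active}}A\Big)
\le\delta^{-2}MP_*(Z)+6\delta V_*(Z).
\end{equation}
This is clear if $Z$ is not $\delta^{-2}M$-heavy. Otherwise $A_1$ is
active, and $P_*(A_1)\le2\delta^2V_*(Z)/M$. If $Z\setminus A_1$ is not
$\delta^{-1}M$-heavy, then \eqref{nuclei} follows from
$P_*(Z\setminus A_1)\le P_*(Z)+P_*(A_1)$. In the remaining case $A_2$
is active too, and $P_*(A_2)\le2\delta V_*(Z)/M$. By Step 1 the figure
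$Z\setminus A_1\setminus A_2$ is not $M$-heavy, and \eqref{nuclei}
follows again.

\smallskip
\emph{Step 3: the weight $W$ and the covering of figures.}
For each nucleus $A$ of each cell $\Delta$, apply Lemma~\ref{potential}
on $\Delta$ with the weight $V_*$ and the measure of density
$\chi_AV_*$. This gives $u_A$ and $f_A=-\log u_A$. Define
\[
W=\rho^p=V_*+\sum_{\Delta,\,A}|f_A'|^p\chi_\Delta.
\]
Add the inequalities \eqref{riccati} for all the sliced graphs, and
then those for all the nuclei. Since the overlaps are at most $21$ and
$128$, this proves (a), also for functions with jumps. Hence
\eqref{formbound} holds.

Let $Z$ now be a figure in $\Gamma$, and let $P(Z)$ be its perimeter
with respect to $W$. Put
\[
Y_A=\{x\in K_\Delta:f_A(x)\le1/\delta\},\qquad Y=Y(Z)=\bigcup Y_A,
\]
where the union is over all cells $\Delta$ and all their nuclei which
are active for $Z\cap\Delta$. Inequality \eqref{riccati} for $f_A$,
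with $\varphi=\chi_{Z\cap\Delta}$, gives
\[
e^{(p-1)/\delta}\,V_*\big(Z\cap A\cap\{f_A>1/\delta\}\big)
\le V_*(Z\cap\Delta)+\sum_{x\in\Delta\cap\partial Z}\rho(x)^{p-1}.
\]
We combine this with \eqref{nuclei} and sum over the cells to obtain
\[
V(Z\setminus Y)\lesssim\delta^{-2}MP(Z)+\delta W(Z).
\]
Let $r=1/(16\delta)$. Applying (a) to
$\chi_Z\min\{1,d_W(\cdot,Y)/r\}$, we get
\begin{equation}\label{set-remainder}
W(Z\setminus Y^{[r]})\lesssim\delta^{-2}MP(Z)+\delta W(Z).
\end{equation}

Next we estimate the cost of $Y$. Testing the equation for $u_A$ with
$u_A$ and using H\"older's inequality, we find that
\[
\int_\Delta u_A^p\big(|f_A'|^p+V_*\big)\le V_*(A).
\]
The function
$\psi_A=\eta_1\eta_2\eta_3\min\{1,(2-\delta f_A)_+\}$ is Lipschitz on
$\Gamma$. It equals $1$ on $Y_A$, vanishes outside
$\{u_A\ge e^{-2/\delta}\}$, and satisfies
\[
|\psi_A'|\le\delta\big(3V_*^{1/p}+|f_A'|\big)\le4\delta\rho.
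\]
Thus $\psi_A\ge1/2$ on $Y_A^{[2r]}$, and \eqref{formbound} yields
$W(Y_A^{[2r]})\lesssim e^{2p/\delta}V_*(A)$. Summation over the active
nuclei gives
\begin{equation}\label{set-cost}
W(Y^{[2r]})\lesssim e^{2p/\delta}\,W(Z).
\end{equation}
Fix $\delta$ so small that $r\ge10/\varepsilon$ and that the last term
in \eqref{set-remainder}, including the implicit constant, is at most
$\varepsilon W(Z)$.

\smallskip
\emph{Step 4: functions.}
Let $Z_t=\{\varphi>t\}$. By the coarea formula, $Z_t$ is a figure for
almost every $t>0$, and
$\int_0^\infty P(Z_t)\,dt=\int\rho^{p-1}|\varphi'|$. The sets
$Y_t=Y(Z_t)$ decrease with $t$, take finitely many values, and are
empty for $t\ge\max\varphi$. Put
$g=\int_0^\infty\chi_{Y_t^{[r]}}\,dt$. Then
\[
(\varphi-g)_+\le\int_0^\infty\chi_{Z_t\setminus Y_t^{[r]}}\,dt,\qquad
g^{[r]}\le\int_0^\infty\chi_{Y_t^{[2r]}}\,dt.
\]
Integration of \eqref{set-remainder} and \eqref{set-cost} proves (b).
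\end{proof}

\section{Wolff's inequality on planar networks}\label{sect:network}

A \emph{network} is a connected graph with vertex set $\X$, together
with numbers $c_{xy}>0$ on the edges and numbers $\kappa_x\ge0$, not all
zero, on the vertices. For functions $a$ and measures $\mu$ on $\X$, let
\begin{gather*}
N_\X(a)=\sum_{xy}c_{xy}|a_x-a_y|^p+\sum_x\kappa_x|a_x|^p,\\
\E_\X(\mu)=\sup_{N_\X(a)\le1}\bigg(\int|a|\,d\mu\bigg)^{p'}.
\end{gather*}
The aim of this section is the following theorem.

\begin{thm}\label{network}
For every finite planar network there are a family of subsets
$S\subset\X$, any two of which are nested or disjoint, and numbers
$r_S>0$, such that
\[
\E_\X(\mu)\approx\sum_Sr_S\,\mu(S)^{p'}
\]
for all measures $\mu$ on $\X$. The constants depend on $p$ only.
\end{thm}

\noindent\emph{Preparations for the proof of Theorem~\ref{network}.}
Let $W_0$ be a weight on a planar metric graph $\Gamma$, and write
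\[
N(h)=\int|h'|^p+\int|h|^pW_0.
\]
With $D$ from Theorem~\ref{nagata} and $c_0$ from Lemma~\ref{cover},
fix
\[
L=10D+20,\qquad\varepsilon=\frac1{12c_0L^p}.
\]
These numbers depend only on $p$. We construct weights $W_k=\rho_k^p$
with metrics $d_k=d_{W_k}$ and open balls $B_k(x,r)$. Neighbourhoods of
objects carrying the index $k$ are taken in $d_k$.

Suppose that $W_{k-1}$ is given, and let $V=L^pW_{k-1}$. Apply
Theorem~\ref{nagata} to $d_V=Ld_{k-1}$ with $s=10$. For each set $U$ of
the cover take the components $\Omega$ of $\{d_V(\cdot,U)\le10\}$, and
put $\Omega^\circ=\Omega\cap U$. Each component contains a $d_V$-ball
of radius $10$, so we obtain a finite indexed family $\Pc_k$ of planar
metric graphs. Their $d_{k-1}$-diameters are at most $1$, each point
lies in at most three of them, and the sets $\Omega^\circ$ cover
$\Gamma$. Lemma~\ref{cover}, applied on $\Omega$ with $V$ and
$\varepsilon$, gives a weight $W_\Omega=\rho_\Omega^p$. Define
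\[
W_k=\sum_{\Omega\in\Pc_k}
\big(\chi_{\Omega^\circ}+\varepsilon\chi_{\Omega\setminus\Omega^\circ}\big)
W_\Omega.
\]
Then
\begin{equation}\label{growth}
\rho_k\ge L\rho_{k-1},\qquad
W_k\le\sum_{\Omega\in\Pc_k}\chi_\Omega W_\Omega,\qquad
\rho_\Omega\le\rho_k/\varepsilon\ \text{ on }\Omega.
\end{equation}

\begin{lem}\label{analysis}
For each Lipschitz function $h\ge0$ there are bounded Borel functions
$g_k\ge0$, $k\ge1$, such that
\[
h\le2\sum_{k\ge1}g_k^{[2]}\quad\text{everywhere},\qquad
\sum_{k\ge1}\int\big(g_k^{[5]}\big)^pW_k\lesssim N(h).
\]
\end{lem}

\begin{proof}
We define $g_k$ together with thresholds $\tau_k$. Start with
$g_0=s_0=\tau_0=\tau_{-1}=0$. For $k\ge1$ and $\Omega\in\Pc_k$, let
\[
\varphi_\Omega=\big(h-\inf_\Omega\tau_{k-1}\big)_+\quad\text{on }\Omega.
\]
Denote by $g_\Omega^p$ the function which Lemma~\ref{cover}(b)
associates with $\varphi_\Omega^p$, and put
\[
g_k=\max_{\Omega\in\Pc_k}\chi_{\Omega^\circ}g_\Omega,\qquad
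s_k(x)=\inf_{B_k(x,1)}\sum_{i=1}^kg_i^{[2]},\qquad
\tau_k=s_k+\tfrac12\tau_{k-1}.
\]

If $d_k(x,y)\le1$, then
$B_k(y,1)\subset B_k(x,2)\subset B_{k-1}(x,1)$, and therefore
$s_k(y)\ge s_{k-1}(x)+g_k(x)$. By induction,
\begin{gather}
\tau_k(y)\ge\tau_{k-1}(x)+g_k(x)\qquad\text{if }d_k(x,y)\le1,
\label{monotone}\\
\tau_k-\tau_{k-1}\ge\tfrac12(\tau_{k-1}-\tau_{k-2})\ge0.\label{slow}
\end{gather}
Since $\Omega\in\Pc_k$ has $d_{k-1}$-diameter at most $1$,
\eqref{monotone} implies that
\begin{equation}\label{sandwich}
(h-\tau_{k-1})_+\le\varphi_\Omega\le(h-\tau_{k-2}-g_{k-1})_+
\quad\text{on }\Omega.
\end{equation}

\smallskip
\emph{The energy estimate.} Consider the finite quantities
\begin{gather*}
X_k=\int(h-\tau_{k-1}-g_k)_+^pW_k,\qquad
Y_k=\sum_{\Omega\in\Pc_k}\int_\Omega\varphi_\Omega^pW_\Omega,\\
I_k=\sum_{\Omega\in\Pc_k}\int_\Omega(\varphi_\Omega\rho_\Omega)^{p-1}|h'|.
\end{gather*}
The definition of $W_k$, the first inequality in \eqref{sandwich}, and
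Lemma~\ref{cover}(b) give
\[
X_k\le\sum_{\Omega\in\Pc_k}\int_\Omega
(\varphi_\Omega^p-g_\Omega^p)_+W_\Omega+\varepsilon Y_k
\le pc_\varepsilon I_k+2\varepsilon Y_k.
\]
Lemma~\ref{cover}(a) and the second inequality in \eqref{sandwich} give
\[
Y_k\le c_0\big(3L^pX_{k-1}+pI_k\big).
\]
Since $6c_0L^p\varepsilon=1/2$, we have for every $n$
\begin{equation}\label{recursion}
\sum_{k=1}^nY_k\lesssim X_0+\sum_{k=1}^nI_k.
\end{equation}

Let
$\Theta^p=\sum_{k=1}^n\sum_{\Omega\in\Pc_k}
\chi_\Omega\varphi_\Omega^pW_\Omega$. We claim that, at every point,
\begin{equation}\label{lacunary}
\sum_{k=1}^n\sum_{\Omega\in\Pc_k}
\chi_\Omega(\varphi_\Omega\rho_\Omega)^{p-1}\lesssim\Theta^{p-1}.
\end{equation}
Fix a point where $h>0$. Write $b_k=(h-\tau_k)_+$, and let $m\le n$ be
the largest index with $b_m>0$. If $1\le k\le m$, then \eqref{slow}
shows that
\[
b_{k-1}\ge\tau_k-\tau_{k-1}\ge\tfrac12(b_{k-2}-b_{k-1}),
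\]
that is, $b_{k-2}\le3b_{k-1}$. For these $k$, inequalities
\eqref{growth} and \eqref{sandwich} yield
\[
\varphi_\Omega\rho_\Omega\le\frac{b_{k-2}\rho_k}\varepsilon
\le\frac3\varepsilon\Big(\frac3L\Big)^{m-k}b_{m-1}\rho_m
\lesssim2^{k-m}\Theta.
\]
The indices $k=m+1$ and $k=m+2$ contribute at most six terms, each at
most $\Theta^{p-1}$. For $m+3\le k\le n$ we have
$\varphi_\Omega\le b_{m+1}=0$. This proves \eqref{lacunary}.

By H\"older's inequality,
$\sum_{k\le n}I_k\lesssim N(h)^{1/p}(\sum_{k\le n}Y_k)^{1/p'}$. We
insert this in \eqref{recursion}, use $X_0\le N(h)$, and let
$n\to\infty$. The result is
\begin{equation}\label{total}
\sum_{k\ge1}(X_k+Y_k+I_k)\lesssim N(h).
\end{equation}

\smallskip
\emph{The cost of $g_k$.} Let $\Omega\in\Pc_k$, $V=L^pW_{k-1}$, and
$F=\{x\in\Omega^\circ:g_\Omega(x)>t\}$. Denote by $d_\Omega$ the metric
of $W_\Omega$ on $\Omega$, and by $F^*$ the open
$10/\varepsilon$-neighbourhood of $F$ in this metric. The function
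\[
\psi=\min\Big\{1,\ \big(2-\tfrac\varepsilon5d_\Omega(\cdot,F)\big)_+,\
\big(2-\tfrac15d_V(\cdot,F)\big)_+\Big\}
\]
vanishes on the boundary of $\Omega$, so its zero extension is
Lipschitz on $\Gamma$. It vanishes outside $F^*$, and
$|\psi'|\le\rho_\Omega$. A path which starts in $F$ and has
$d_k$-length less than $5$ has $d_V$-length less than $5$. Hence it
stays in $\Omega$, and by \eqref{growth} its $d_\Omega$-length is less
than $5/\varepsilon$. Thus $\psi=1$ on the $d_k$-neighbourhood
$F^{[5]}$. By \eqref{growth}, and \eqref{formbound} on each member of
$\Pc_k$,
\[
W_k(F^{[5]})\lesssim\int\psi^pV+\int|\psi'|^p\lesssim W_\Omega(F^*).
\]
Integrate against $pt^{p-1}\,dt$, apply the first estimate in
Lemma~\ref{cover}(b), and sum over $\Omega$. This gives
$\int(g_k^{[5]})^pW_k\lesssim Y_k$, and \eqref{total} proves the second
assertion of the lemma.

\smallskip
\emph{The majorization.} We have $\tau_k\le2\sum_ig_i^{[2]}$. Suppose
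that $h(x)\ge\tau_k(x)+2a$ for some $x$, some $a>0$, and all $k$. For
large $k$, the ball $B_k(x,1)$ is not the whole graph, and
$h\ge h(x)-a$ in it. By \eqref{monotone},
$\tau_{k-1}+g_k\le\tau_k(x)$ in this ball. The ball contains an arc of
$d_k$-length $1$, and hence
\[
X_k\ge a^pW_k(B_k(x,1))\ge a^p\inf\rho_k^{p-1}\longrightarrow\infty.
\]
This contradicts \eqref{total}.
\end{proof}

The converse uses only the geometric growth of the weights.

\begin{lem}\label{synthesis}
Let $r=1/(2D)$, and let $g_1,\dots,g_n\ge0$ be bounded functions on
$\Gamma$. There is a Lipschitz function $h\ge\sum_kg_k$ with
\[
N(h)\lesssim\sum_{k=1}^n\int\big(g_k^{[r]}\big)^pW_k.
\]
\end{lem}

\begin{proof}
Put $\Theta=\max_kg_k^{[r]}\rho_k$ and
\[
f_k(x)=\sup_y\,g_k(y)\big(1-d_k(x,y)/r\big)_+^2.
\]
Then $g_k\le f_k\le g_k^{[r]}$, and $\sqrt{f_k}$ is Lipschitz. Near a
point $x$ with $f_k(x)>0$, only points $y\in B_k(x,r)$ matter in the
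supremum. Therefore, almost everywhere,
\[
|f_k'|\le\frac2r\big(f_k\,g_k^{[r]}\big)^{1/2}\rho_k
\lesssim(f_k\rho_k\Theta)^{1/2}.
\]
Define
\[
h=2\sum_{k=1}^n\Big(f_k-\sum_{j<k}3^{j-k}f_j\Big)_+.
\]
As $\sum_{i\ge1}3^{-i}=1/2$, we have $h\ge\sum_kf_k$. At a point where
$h>0$, let $m$ be the largest index of a positive term. For $j\le m$,
\[
f_j\rho_j\le(3/L)^{m-j}f_m\rho_m\le4^{j-m}\Theta.
\]
Consequently $|h'|\le3\sum_{j\le m}|f_j'|\lesssim\Theta$ almost
everywhere. Also $h\rho_0\le2\sum_kL^{-k}f_k\rho_k\lesssim\Theta$.
Thus $N(h)\lesssim\int\Theta^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{network}]
Give the edge $xy$ the length $c_{xy}^{1-p'}$. To each vertex with
$\kappa_x>0$ attach a pendant edge of length $\kappa_x^{1-p'}$, and let
$W_0=\kappa_x^{p'}$ on it. On the rest of the resulting planar metric
graph $\Gamma$, let $W_0$ be a small positive constant. H\"older's
inequality on each edge gives $N_\X(h|_\X)\lesssim N(h)$. Conversely,
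extend a function $a$ on $\X$ affinely to the original edges and as a
constant to the pendant ones. Since $N_\X^{1/p}$ is a norm on a
finite-dimensional space, the constant can be chosen so small that
these extensions satisfy $N(a)\le2N_\X(a)$.

For $k\ge1$, let $\U_k$ be the cover of $(\Gamma,d_k)$ given by
Theorem~\ref{nagata} with $s=1/D$. Its members have diameter at most
$1$, and the sets $U^+=U^{[1/D]}$ have overlap at most three. Put
$c_U=W_k(U^+)$. Members of different covers are regarded as different.

Choose $n$ so that distinct points of $\X$ have $d_n$-distance greater
than $1$. For $x\in\X$ and $k\ge n$, let $U_k(x)$ be a member of $\U_k$
containing $x$. For $k<n$, assign to each member of $\U_{k+1}$ a parent
in $\U_k$ which meets it, and let $U_k(x)$ be the parent of
$U_{k+1}(x)$. Descending induction gives
\begin{equation}\label{drift}
d_k(x,U_k(x))\le\frac1{L-1}<\frac1{2D}.
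\end{equation}
Any two of the sets $S(U)=\{x\in\X:U_k(x)=U\}$, $U\in\U_k$, $k\ge1$,
are nested or disjoint. We omit the empty ones and show that
\begin{equation}\label{tree-energy}
\E_\X(\mu)\approx\sum_Uc_U^{1-p'}\mu(S(U))^{p'}.
\end{equation}

Let $a\ge0$, and apply Lemma~\ref{analysis} to its extension. For
$U\in\U_k$ put $t_U=2\max_{S(U)}g_k^{[2]}$. The set $U^+$ contains
$S(U)$ and has diameter at most $3$, so $t_U\le2g_k^{[5]}$ on $U^+$.
Hence
\[
a\le\sum_Ut_U\chi_{S(U)},\qquad\sum_Ut_U^pc_U\lesssim N_\X(a).
\]
H\"older's inequality gives the upper bound in \eqref{tree-energy}.

Conversely, let finitely many numbers $t_U\ge0$ be given, and put
$g_k=\sum_{U\in\U_k}t_U\chi_{S(U)}$. By \eqref{drift},
$g_k^{[1/(2D)]}\le\max_{U\in\U_k}t_U\chi_{U^+}$. Lemma~\ref{synthesis}
now shows that
\[
\sum_Ut_U\,\mu(S(U))\lesssim
\E_\X(\mu)^{1/p'}\Big(\sum_Ut_U^pc_U\Big)^{1/p}.
\]
The lower bound follows by duality. Finally, let $r_S$ be the sum of
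$c_U^{1-p'}$ over all $U$ with $S(U)=S$. It is finite by
\eqref{tree-energy}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect:proof}

\noindent\emph{Discretization.}
Choose a positive $1$-Lipschitz function $\delta$ on $G$ such that
$\delta\le\min\{1,\dist(\cdot,\partial G)\}$, and such that in each disc
$B(x,\delta(x))$ we have $\sup w\le2\inf w$ and $\delta(x)^pv\le w$.
This is possible because the admissible radii are locally bounded from
below. Let $\W$ consist of the maximal dyadic squares $Q\subset G$ with
$20\ell(Q)\le\inf_Q\delta$. They partition $G$, and
$\delta\le43\ell(Q)$ on $Q$. Thus the side lengths of touching squares
differ by at most a factor $2$, and $Q^*$ meets only $Q$ and the
squares which touch it.

Join two squares by an edge if their boundaries share a segment. This
graph is planar and connected, and it has bounded degree. Squares which
touch at a corner are at most two edges apart. We make $\W$ a network
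by setting
\[
\omega_Q=w(x_Q)\ell(Q)^{2-p},\qquad c_{QQ'}=\omega_Q+\omega_{Q'},\qquad
\kappa_Q=\int_Qv\,dx.
\]
Note that $\kappa_Q\lesssim\omega_Q$. A measure $\mu$ on $G$ induces the
measure $Q\mapsto\mu(Q)$ on $\W$. Let $\E_Q(\mu)$ be the supremum of
$(\int_Q|u|\,d\mu)^{p'}$ over the Lipschitz functions on $Q$ with
\[
\|u\|_Q^p=w(x_Q)\int_Q\big(|\nabla u|^p+\ell(Q)^{-p}|u|^p\big)\,dx\le1.
\]
We claim that
\begin{equation}\label{split}
\E(\mu)\approx\E_\W(\mu)+\sum_{Q\in\W}\E_Q(\mu).
\end{equation}

The Poincar\'e inequality in the squares $Q$ and $Q^*$, together with
$\ell(Q)^pv\le w$, gives
\[
N_\W\big((u_Q)_Q\big)+\sum_Q\|u-u_Q\|_Q^p\lesssim\|u\|^p.
\]
This proves the upper bound in \eqref{split}.

For the lower bound, let $a\ge0$ be a function on $\W$, and let
$\tilde a_Q$ be its maximum over $Q$ and the squares touching $Q$. Take
a partition of unity $(\phi_Q)$ subordinate to $(Q^*)$ with
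$|\nabla\phi_Q|\lesssim1/\ell(Q)$, and put $u=\sum\tilde a_Q\phi_Q$. On
$Q$ we have $u\ge a_Q$. Moreover, $|u-a_Q|+\ell(Q)|\nabla u|$ is bounded
there by a constant times the sum of the differences of $a$ along the
edges within a fixed graph distance of $Q$. Hence
$\|u\|^p\lesssim N_\W(a)$, and $\E_\W(\mu)\lesssim\E(\mu)$. Next, by
reflection and a cut-off, a Lipschitz function $u\ge0$ on $Q$ has a
nonnegative extension supported in $Q^*$ with $\|u\|\lesssim\|u\|_Q$.
Finite sums of such extensions, and the bounded overlap of the $Q^*$,
give $\sum_Q\E_Q(\mu)\lesssim\E(\mu)$. This proves \eqref{split}.

By Theorem~\ref{HW}, extension, and scaling,
\begin{equation}\label{local}
\E_Q(\mu)\approx\sum_{j\ge0}r_{Q,j}\sum_{Q'\in\mathcal D_j(Q)}\mu(Q')^{p'},
\qquad r_{Q,j}=\big(2^{-j(2-p)}\omega_Q\big)^{1-p'},
\end{equation}
where $\mathcal D_j(Q)$ consists of the dyadic subsquares of $Q$ with
side length $2^{-j}\ell(Q)$.

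\medskip
\noindent\emph{The infinite network.}
Exhaust $\W$ by an increasing sequence of finite connected induced
subnetworks $\X_n$, each containing a square with $\kappa_Q>0$. If
$\mu$ has finite support in $\W$, then $\E_{\X_n}(\mu)$ decreases to
$\E_\W(\mu)$ as soon as $\X_n$ contains the support. Indeed,
monotonicity and the inequality $\E_{\X_n}(\mu)\ge\E_\W(\mu)$ follow by
restriction. The maximizers on $\X_n$ are pointwise bounded by
connectedness, and a pointwise limit of a subsequence is admissible for
$\E_\W$ by Fatou's lemma.

Apply Theorem~\ref{network} to $\X_n$, and let $K_n(Q,Q')$ be the sum
of $r_S$ over the sets $S$ containing both $Q$ and $Q'$. This kernel is
symmetric, and
\begin{equation}\label{ultra}
K_n(Q,Q'')\ge\min\{K_n(Q,Q'),K_n(Q',Q'')\}.
\end{equation}
Thus, for $t>0$, the relation $K_n(Q,Q')>t$ is an equivalence relation
on $\{Q:K_n(Q,Q)>t\}$. Let $\C_t^n$ be the family of its classes. These
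are sets of the nested family, and each set $S$ of that family is a
class for $t$ in an interval of length $r_S$. Hence
\begin{equation}\label{layer}
\E_{\X_n}(\mu)\approx\int_0^\infty\sum_{S\in\C_t^n}\mu(S)^{p'}\,dt.
\end{equation}

For fixed $Q$ and $Q'$, the numbers
$K_n(Q,Q')\le K_n(Q,Q)\approx\E_{\X_n}(\delta_Q)$ are bounded, where
$\delta_Q$ is the unit mass at $Q$. A subsequence therefore converges
pointwise to a finite symmetric kernel $K$ satisfying \eqref{ultra}.
Let $\C_t$ be its classes. On a fixed finite set of squares, the traces
of $\C_t^n$ eventually agree with those of $\C_t$, except for finitely
many $t$. By dominated convergence, \eqref{layer} gives
\begin{equation}\label{layer-limit}
\E_\W(\mu)\approx\int_0^\infty\sum_{S\in\C_t}\mu(S)^{p'}\,dt
\end{equation}
for finitely supported $\mu$. Monotone convergence extends this to all
measures.

\medskip
\noindent\emph{The shadows.}
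For $t>0$, define a family $\mathcal F_t$ of disjoint subsets of $G$ as
follows. For each class in $\C_t$, include the union of its squares.
For each $Q\in\W$, include the squares of $\mathcal D_j(Q)$ if
\[
\sum_{i<j}r_{Q,i}\le t-K(Q,Q)<\sum_{i\le j}r_{Q,i}.
\]
By \eqref{split}, \eqref{local}, and \eqref{layer-limit},
\[
\E(\mu)\approx\int_0^\infty\sum_{S\in\mathcal F_t}\mu(S)^{p'}\,dt.
\]
If $s<t$, each member of $\mathcal F_t$ lies in a member of
$\mathcal F_s$. Since $p'>1$, the integrand is nonincreasing. The
families $\Sh_k=\mathcal F_{2^k}$ therefore form a shadow system which
satisfies \eqref{wolff}.\qed

\section{Sharpness of Theorem \ref{main} with respect to the dimension}
\label{sect:sharp}

Let $k_G$ be the quasihyperbolic metric of $G$, that is, the path
metric with density $1/\dist(\cdot,\partial G)$. A bounded domain
satisfies the $\beta$-quasihyperbolic boundary condition if
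$k_G(x,x_0)+\beta^{-1}\log\dist(x,\partial G)$ is bounded from above in
$G$ for some $x_0\in G$.

\begin{thm}\label{counter}
Let $n\ge3$ and $1<p<\infty$. There is a bounded domain $G\subset\R^n$,
containing the unit ball $B$, with the following property. For $w=1$
and $v=\chi_B$, there are no shadow system $\Sh$ and no constant $C$
such that
\begin{equation}\label{false}
C^{-1}\E(\mu)\le\E_\Sh(\mu)\le C\E(\mu)
\end{equation}
for all measures $\mu=\chi_A\,dx$ with $A\subset G$ Borel. If $p<n$,
the domain can be chosen to satisfy the $\beta$-quasihyperbolic
boundary condition for every $\beta<1$.
\end{thm}

We attach to $B$ systems of rooms and passages modelled on the noisy
discrete cube. In this well-known graph all very small sets expand,
although there are many independent sets which do not. Implicit
constants in this section depend on $n$ and $p$.

\begin{proof}
\emph{The graphs.} For $j\ge1$, put
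\[
\alpha=2^{-j},\qquad t=\alpha^p,\qquad\delta_0=2^{-1/t},\qquad
\delta=t\delta_0,
\]
and fix an integer $m\ge\alpha^{-2-p'}/\delta$. Let $\gamma$ be the
uniform probability measure on $X=\{-1,1\}^{jm}$. Let $\pi$ be the
distribution of $(x,y)$, where $x$ is uniform and $y$ is obtained by
changing each coordinate of $x$ independently with probability $t$.
Write
\[
N(a)=\sum_{x,y}\pi(x,y)|a_x-a_y|^p+t\|a\|_{L^p(\gamma)}^p.
\]
The hypercontractive inequality gives
$\pi(F\times F)\le\gamma(F)^{1/(1-t)}$ for $F\subset X$; see
\cite[Section 9.5]{O}. Thus $\pi(F\times F^c)\ge\gamma(F)/2$ if
$\gamma(F)\le\delta_0$. Suppose that $b\ge0$ and
$\gamma(\{b>0\})\le\delta_0$. Integrating over the level sets of $b^p$,
we get $\|b\|_{L^p(\gamma)}^p\le\sum\pi(x,y)|b_x^p-b_y^p|$. By
H\"older's inequality,
\begin{equation}\label{expansion}
\|b\|_{L^p(\gamma)}^p\lesssim\sum_{x,y}\pi(x,y)|b_x-b_y|^p.
\end{equation}

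\smallskip
\emph{The domain.} Take $z_o=-e_n$ and points $z_x\in B(e_n,1/4)$,
$x\in X$, such that no four of all these points are coplanar. This is
where $n\ge3$ is used. Join every two points by a segment $e$, of
length $\ell_e$. The segments meet only at common endpoints. Put
$c_{xy}=\pi(x,y)$ and $c_{xo}=t\gamma(x)$.

The rooms are the balls $B_x=B(z_x,\varrho)$, $x\in X\cup\{o\}$. Here
$\varrho<1/8$ is so small that $4\varrho<\min\ell_e$ and that each
segment meets the closures of its two end rooms only. The passages are
the open $r_e$-neighbourhoods of the segments, where
\[
r_e^{n-1}\ell_e^{1-p}=\kappa c_e.
\]
We take $0<\kappa\le\varrho^{n-p}$ so small that $r_e<\varrho/4$, that
the passages are disjoint outside the balls $\frac14B_x$, and that each
passage meets its end rooms only.

Move this configuration by a similarity of small ratio $s_j$, which
takes the origin to a point $y_j\in\partial B$ and the direction $e_n$
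to the outer normal at $y_j$. Call the image $G_j$, and keep the names
of the rooms. Then $G_j\subset B(y_j,2s_j)$ and $B_o\subset B$. The
part of the configuration which lay in the upper half-space is now
outside $B$. Choose the balls $B(y_j,100s_j)$ to be disjoint, and let
\[
G=B\cup\bigcup_{j\ge1}G_j.
\]

Fix $j$, put $\lambda=\kappa s_j^{n-p}$, and denote by $u_x$ the mean
of $u$ in $B_x$. We require that
\begin{equation}\label{ground}
\lambda|u_o|^p\lesssim\|u\|^p.
\end{equation}
If $p<n$, this follows from the Sobolev inequality in $B$ and
$\kappa\le\varrho^{n-p}$, whatever the value of $s_j$. If $p\ge n$, we
achieve it by decreasing $\kappa$ after $s_j$ has been chosen.

Let $\sigma$ be the normalized Lebesgue measure on
$\bigcup_{x\in X}B_x$, and let $\bar u=u_x$ on $B_x$. Then
\begin{equation}\label{rooms}
\lambda\Big(N\big((u_x)_{x\in X}\big)
+\|u-\bar u\|_{L^p(\sigma)}^p\Big)\lesssim\|u\|^p.
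\end{equation}
To check this, we work in the original coordinates. In the passage
$e=xy$, let $Z_x$ be the cylinder at axial distance between $\varrho/4$
and $\varrho/2$ from $z_x$, and define $Z_y$ likewise. Let $Z_e$ be
their convex hull. Integration along the axis and Jensen's inequality
give
\[
\kappa c_e|u_x-u_y|^p\lesssim\int_{Z_e}|\nabla u|^p
+\varrho^{-p}\int_{Z_x}|u-u_x|^p+\varrho^{-p}\int_{Z_y}|u-u_y|^p.
\]
The cylinders $Z_e$ are disjoint. We sum over $e$, and use the
Poincar\'e inequality in the rooms and \eqref{ground}. This bounds the
first term in \eqref{rooms}. The second is bounded by the same
Poincar\'e inequality, since $\kappa\le\varrho^{n-p}$.

Conversely, for each function $a$ on $X$ there is a locally Lipschitz
$u$ on $G$ with
\begin{equation}\label{extension}
u=a_x\ \text{ on }B_x,\ x\in X,\qquad\|u\|^p\lesssim\lambda N(a).
\end{equation}
Indeed, set $a_o=0$. In each passage interpolate affinely between the
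fractions $1/4$ and $1/3$ of its length, measured from an end in $X$,
and keep the end values elsewhere. Let $u=0$ on the rest of $G$.

\smallskip
\emph{Three energy estimates.} For Borel sets $A$, let
\[
e(A)=\lambda^{p'-1}\E(\chi_A\sigma)
=\sup_{\|u\|^p\le\lambda}\bigg(\int_A|u|\,d\sigma\bigg)^{p'}.
\]
Divide the coordinates of $X$ into $m$ blocks of length $j$. Let $E_i$
be the union of the rooms $B_x$ for which all coordinates of $x$ in the
$i$th block equal $1$. These sets are independent, and
$\sigma(E_i)=\alpha$. We have
\begin{gather}
e(G)\lesssim t^{1-p'},\qquad e(E_i)\gtrsim\alpha(jt)^{1-p'},
\label{large}\\
e(A)\lesssim\sigma(A)\qquad\text{if }\sigma(A)\le\delta.\label{small}
\end{gather}
The first estimate follows from \eqref{rooms}. The second follows from
\eqref{extension}, because the corresponding indicator function on $X$
has $N\le3\alpha jt$. For \eqref{small}, let $u\ge0$ and
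$\|u\|^p\le\lambda$. Put
$\theta=\delta_0^{-1/p}\|\bar u\|_{L^p(\sigma)}\lesssim\delta^{-1/p}$.
By Chebyshev's inequality, \eqref{expansion} applies to
$(u_x-\theta)_+$. Thus $\|(u-\theta)_+\|_{L^p(\sigma)}\lesssim1$, and
\[
\int_Au\,d\sigma\lesssim\delta^{-1/p}\sigma(A)+\sigma(A)^{1/p'}
\lesssim\sigma(A)^{1/p'}.
\]

\smallskip
\emph{The contradiction.} Suppose that \eqref{false} holds. Write
\[
\lambda^{p'-1}\E_\Sh(\chi_A\sigma)=\sum_Sr_S\,\sigma(A\cap S)^{p'},
\]
where shadows are counted with their multiplicities. Call $S$ small if
$\sigma(S)\le\delta$. The maximal members of a finite family of small
shadows are disjoint. Applying \eqref{false} and \eqref{small} to each
of them, we obtain
\[
\sum_{S\text{ small}}r_S\,\sigma(S)^{p'}\lesssim C.
\]
For any $S$, Bessel's inequality gives
$\sum_i(\sigma(E_i\cap S)-\alpha\sigma(S))^2\le\sigma(S)$. If $S$ is
not small, then $\sigma(E_i\cap S)\le2\alpha\sigma(S)$ for all but at
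most $\alpha^{-2}/\delta\le m\alpha^{p'}$ indices $i$. We average over
$i$ and use \eqref{large}, as well as $t^{p'-1}=\alpha^{p'}$:
\begin{align*}
C^{-1}\alpha(jt)^{1-p'}
&\lesssim\frac1m\sum_{i=1}^m\sum_Sr_S\,\sigma(E_i\cap S)^{p'}\\
&\lesssim C+\alpha^{p'}\sum_Sr_S\,\sigma(S)^{p'}
\lesssim C\alpha^{p'}t^{1-p'}.
\end{align*}
Hence $(2^j/j)^{p'-1}\lesssim C^2$ for every $j$, which is impossible.

\smallskip
\emph{The boundary condition.} Let $p<n$, so that the shape of $G_j$ is
fixed before $s_j$ is chosen. Below, $C_j$ denotes constants
independent of $s_j$. Let $x\in G\cap B(y_j,4s_j)$ and
$r=\dist(x,\partial G)$; then $r\le7s_j$. The ball $B(x,r/2)$ is
covered by $B$ and the rooms and passages of $G_j$. One of these convex
sets fills a fraction $1/C_j$ of it, and so contains a ball
$B(y,r/C_j)$ with $k_G(x,y)\le1$. If this set is $B$, join $y$ radially
to the origin. Otherwise go straight from $y$ to the axis or centre of
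the set, then along the segments to the centre of $B_o$, and then
radially to the origin. In both cases
\[
k_G(x,0)\le\log(1/r)+C_j.
\]
Outside all the balls $B(y_j,4s_j)$ we have $x\in B$ and
$\dist(x,\partial G)\le4(1-|x|)$, so the same estimate holds there with
an absolute constant. Choose $s_j$ so small that
$C_j\le j^{-1}\log(1/(7s_j))$. If $\beta<1$, then $1+1/j\le1/\beta$ for
all but finitely many $j$, and the boundary condition follows.
\end{proof}

\section{Applications to the Neumann problem}\label{sect:appls}

Let $G\subset\R^2$ be a domain of finite area. Consider the operator
$\mathcal Lu=-\operatorname{div}(A\nabla u)$ with Neumann boundary
conditions, where the real symmetric matrix $A$ is measurable, bounded,
and uniformly positive definite. We call the Neumann problem
\emph{$q$-solvable} if, for every $f\in L^{q'}(G)$ of mean zero, there
is $u\in L^q(G)$ with $\nabla u\in L^2(G)$ such that
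\[
\int_GA\nabla u\cdot\nabla\phi\,dx=\int_Gf\phi\,dx
\]
for all $\phi$ in the same class. Sufficient conditions in
quasihyperbolic boundary condition domains are given in \cite{KOT,HMV}.
In the plane we obtain necessary and sufficient ones.

\begin{cor}
Let $\Sh$ be the shadow system of Corollary~\ref{cor-poincare} for
$p=2$.
\begin{itemize}
\item[(a)] For $1\le q<\infty$, the Neumann problem is $q$-solvable if
and only if the relevant one of the conditions \textup{(i)--(iii)} of
that corollary holds with $p=2$. In particular, it is $1$-solvable if
and only if
\[
\sum_{k\in\Z}2^k\sum_{S\in\Sh_k}|S|^2<\infty.
\]
\item[(b)] The spectrum of $\mathcal L$ in $L^2(G)$ is discrete if and
only if the numbers $b_{dx}(k,S)$ are bounded and tend to zero
uniformly as $|S|\to0$.
\end{itemize}
\end{cor}

\begin{proof}
By \cite[Section 6.10.1]{M}, $q$-solvability is equivalent to the
$(q,2)$-Poincar\'e inequality. This gives (a).

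The spectrum is discrete exactly when $W^{1,2}(G)$ embeds compactly in
$L^2(G)$. Let $C(E)$ be the least constant in
$\int_Eu^2\,dx\le C(E)\|u\|^2$. Compactness implies the Poincar\'e
inequality and equi-integrability, that is, $C(G)<\infty$ and
$C(E)\to0$ uniformly as $|E|\to0$. The converse follows from the local
Rellich theorem. By Theorem~\ref{criteria},
$b_{dx}(k,S)\lesssim C(S)$, so the condition in (b) is necessary.

Suppose that it holds. Then $C(G)<\infty$ and $\E_\Sh(dx)<\infty$.
Given $\varepsilon>0$, choose $\delta>0$ such that
$b_{dx}(k,S)\le\varepsilon$ whenever $|S|\le\delta$. Let $\varphi\ge0$
vanish outside $E$ and have $L^2$-norm at most $1$. The proof of
Theorem~\ref{criteria} for $q=p$ shows that the shadows with
$|S|\le\delta$ contribute at most a constant times $\varepsilon$ to
$\E_\Sh(\varphi\,dx)$. For the others,
$(\int_S\varphi\,dx)^2\le|E|\,\delta^{-2}|S|^2$. By duality and
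\eqref{wolff},
\[
C(E)\lesssim\varepsilon+|E|\,\delta^{-2}\E_\Sh(dx).
\]
Thus $C(E)\to0$ as $|E|\to0$, and the embedding is compact.
\end{proof}

\end{document}
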